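\documentclass[runningheads,a4paper]{llncs}
\usepackage{amssymb,amsmath}
\newcommand{\eps}{\ensuremath{\epsilon}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Build}{\textsc{Build}}
\newcommand{\Search}{\textsc{Search}}

\begin{document}

\title{Polylogarithmic Communication suffices for Multiplayer Well-Supported Nash Equilibria below 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Multiplayer Well-Supported Nash Equilibria below 1}
\institute{}
\maketitle

\begin{abstract}
A strategy profile is an $\eps$-well-supported Nash equilibrium if no action in use falls more than $\eps$ short of a best response. With payoffs in $[0,1]$, every profile qualifies for $\eps=1$. Even for two players, no constant $\eps<1$ can be reached with supports of constant size~\cite{ANSV13,AHL15}. We show that for any fixed number $k$ of players, each with $n$ actions, $\eps=1-2^{-O(k^2)}$ can be reached by a deterministic protocol. Each player knows only her own payoffs and computes for polynomial time, and $O(\log^k n)$ bits are exchanged in total. The guarantee has to approach $1$ exponentially fast: for some $c>0$, reaching $\eps=1-2^{-ck}$ requires $n^{2-o(1)}$ bits, and also quasi-polynomial time under the exponential time hypothesis for PPAD. The method extends to graphical games of bounded in-degree. There, in polynomial time, we make all but an arbitrarily small constant fraction of the players $\eps$-well-supported, for an $\eps<1$ that depends neither on the number of players nor on the number of actions. The main tool is a multiplayer form of the dichotomy between short cycles and undominated sets.
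\end{abstract}

\section{Introduction}

There are two standard ways to relax the Nash equilibrium condition. In an \emph{$\eps$-Nash equilibrium}, each player's mixed strategy is within $\eps$ of optimal on average. In an \emph{$\eps$-well-supported Nash equilibrium} ($\eps$-WSNE), each action that she uses must be within $\eps$ of optimal. We take payoffs in $[0,1]$, so both notions are vacuous at $\eps=1$.

For the first notion it is easy to get below $1$. In a $k$-player game, a $(1-\frac1k)$-Nash equilibrium can be found with supports of size two~\cite{DMP09,BGR08,HRS08}; see~\cite{TDF26} for a recent improvement. These constructions put weight on an arbitrary starting action, which a WSNE may not do. Daskalakis, Mehta and Papadimitriou~\cite{DMP09} proposed a substitute for two-player win-lose games. They conjectured that every digraph has a short cycle or a small undominated set, and either one yields a WSNE with small supports. Anbalagan, Norin, Savani and Vetta~\cite{ANSV13} proved that supports of size $\Omega(\sqrt[3]{\log n})$ are needed for $\eps<\frac23$. Anbalagan et al.~\cite{AHL15} then refuted the conjecture and ruled out constant supports for every $\eps<1$.

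The two-player algorithms therefore use large supports, which they obtain by solving zero-sum games. Their guarantee has moved from $\frac23$~\cite{KS10}, through~\cite{FGS12,CDF19}, to any constant above $\frac12$~\cite{DFM23}. It is also natural to let each player know only her own payoffs and to count the bits exchanged, since this bounds the speed of uncoupled dynamics~\cite{HM10}. Czumaj et al.~\cite{CDF19} reach about $0.6528$ with polylogarithmic communication, and Liu~\cite{Liu26} studies guarantees near $\frac12$. For a small constant $\eps$, the problem needs polynomial communication~\cite{BR17,GR18} and, conditionally, quasi-polynomial time~\cite{Rub16}.

Much less is known with three or more players, a gap pointed out in~\cite{DFSS17}. The minimax theorem no longer applies. Holding one player's payoff down now requires a \emph{product} of strategies of the others, and finding the best such product is NP-hard~\cite{BCI10}. Deng, Li, Wang and Zhang~\cite{DLWZ26} recently showed, under the hypothesis used in~\cite{Rub16}, that no single $\eps<1$ is achievable in polynomial time for all $k$. That leaves open what can be done for a given $k$. For graphical games of in-degree $d$ with \emph{two} actions per player, Deligkas et al.~\cite{DFHM23} determined the threshold for WSNE to be $1-2/(2^d+1)$. Their algorithm relies on uniform mixing, which gives no constant guarantee once the number of actions grows.

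\subsection{Our Results}

Our first result, Theorem~\ref{thm:main}, is that every $k$-player game has a $(1-2^{-O(k^2)})$-WSNE that the players can find deterministically, in polynomial time, with $O(\log^k n)$ bits of communication. We know of no earlier protocol with polylogarithmic communication and any constant guarantee below $1$, even for three players.

Theorem~\ref{thm:graph} removes the dependence on the number of players. In a graphical game of in-degree $d$, with any number of players and actions, we can make all but an $\alpha$ fraction of the players $(1-\delta)$-well-supported in polynomial time. Here $\delta>0$ depends only on $d$ and $\alpha$. This is the well-supported version of the weak equilibria of Babichenko, Papadimitriou and Rubinstein~\cite{BPR16}.

Theorem~\ref{thm:lower} shows that an exponentially small margin is unavoidable in both results. In particular, let $\eps_k^*$ be the infimum of the guarantees achievable for $k$ players with polylogarithmic communication. Then, unconditionally,
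\[
2^{-O(k^2)}\ \le\ 1-\eps_k^*\ \le\ 2^{-\Omega(k)} .
\]
For $\eps$-Nash equilibria the corresponding margin is at least $\frac1k$, so the two notions are exponentially far apart.

The proofs restore the dichotomy of~\cite{DMP09} in a modified form. The undominated set becomes a product distribution with logarithmic supports. The short cycle becomes a bounded collection of pure actions, each a good reply to some combination of the others. The split between low best-response payoffs and high support payoffs is the one used for two players in~\cite{CDF19,DFM23}, and we use multiplicative weights in the manner of~\cite{FS99}. The new steps are an exchange argument that adds players without searching over product distributions, and a recursion that combines the two outcomes.

\section{An Upper Bound for Games with Many Players}\label{sec:upper}

A game has a set $V$ of at most $N$ players. Player $i$ has a set $A_i$ of at most $n$ actions, where $n\ge2$, and a rational payoff function $u_i$ with values in $[0,1]$. Her payoff depends on her own action and on the actions of a set $\Gamma(i)$ of other players, and is given as a table. The \emph{in-degree} is at most $d$ if $|\Gamma(i)|\le d$ for all $i$. The \emph{out-degree} is at most $D$ if each player lies in at most $D$ of the sets $\Gamma(i)$. A $k$-player normal-form game has $N=k$ and $d=D=k-1$.

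A \emph{profile} $x$ gives each player $v$ a mixed strategy $x_v$, and the players randomize independently. We write $u_i(a,x)$ for the expected payoff of $a\in A_i$ against $x$, and $\ell_i(a,x)=1-u_i(a,x)$ for its \emph{loss}. Player $i$ is \emph{$\eps$-well-supported} at $x$ if
\[
u_i(a,x)\ \ge\ \max_{a'\in A_i}u_i(a',x)-\eps\qquad\text{for every $a$ in the support of $x_i$.}
\]
The profile is an $\eps$-WSNE if this holds for every player. In a \emph{protocol}, each player knows only her own table, all messages are public, and the output is determined by the messages.

\begin{theorem}\label{thm:main}
Fix $k\ge2$ and let $\delta_k=k^{-2k}\,2^{-4-k(k+1)/2}$. There is a deterministic protocol that finds a $(1-\delta_k)$-WSNE of any $k$-player game, using $O(\log^k n)$ bits of communication and polynomial time.
\end{theorem}

\begin{theorem}\label{thm:graph}
Fix $d\ge1$ and a rational $\alpha\in(0,1)$. There are $\delta=2^{-O((d/\alpha)^4)}$ and a deterministic polynomial-time algorithm with the following guarantee. Given an $N$-player game of in-degree at most $d$, it finds a profile at which fewer than $\alpha N$ players fail to be $(1-\delta)$-well-supported.
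\end{theorem}

One algorithm, with two settings of its parameters, proves both theorems. It rests on two observations. First, player $i$ is $(1-\delta)$-well-supported at $x$ in either of these cases:
\begin{itemize}
\item[(A)] $\ell_i(a,x)\ge\delta$ for every $a\in A_i$;
\item[(B)] $u_i(a,x)\ge\delta$ for every $a$ in the support of $x_i$.
\end{itemize}
Second, payoffs and losses are non-negative. So if $x_v\ge y_v/m$ entrywise for every $v\in\Gamma(i)$, where $m\ge1$, then
\begin{equation}\label{eq:mix}
u_i(a,x)\ge m^{-d}\,u_i(a,y)\qquad\text{and}\qquad \ell_i(a,x)\ge m^{-d}\,\ell_i(a,y).
\end{equation}

We also need the regret bound for multiplicative weights.

\begin{lemma}[{\cite[Theorem 2.5]{AHK12}}]\label{lem:mw}
Let $|A|\le n$, $0<\eta\le G$ and $T\ge4G^2\eta^{-2}\ln n$. For any gain functions $g^1,\dots,g^T:A\to[0,G]$, let $w^t$ be the distribution on $A$ with $w^t(c)$ proportional to $\prod_{s<t}(1+\eta g^s(c)/2G^2)$. Then, for every $c\in A$,
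\[
\frac1T\sum_{t} g^t(c)\ \le\ \frac1T\sum_{t}\langle w^t,g^t\rangle+\eta .
\]
\end{lemma}

\noindent{\tt The Exchange Argument.}\\
Suppose for now that every profile we try has an almost perfect reply. We want a few pure actions that justify one another, as in case (B).

Assume that players $1,\dots,r-1$ can achieve this whatever they believe player $r$ is doing. Let each of them update her belief by multiplicative weights, moving it towards the actions of player $r$ that hurt her. After $O(\log n)$ rounds, every fixed action of player $r$ is harmless to most of the solutions produced. Now let player $r$ reply to each solution. Her reply may ruin the solution that it answers, but it is harmless to most of the others. So there are two solutions, each of which tolerates the reply to the other. Together with the two replies, they form a solution for $r$ players.

We carry this out for groups of players. A \emph{batch} is a set of players that meets each set $\Gamma(i)\cup\{i\}$ in at most one element. For Theorem~\ref{thm:main}, every batch is a single player.

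Fix an integer $H\ge1$, a rational $\gamma\in(0,\frac12]$, and a \emph{default} action for each player. Let $B_1,\dots,B_h$ be disjoint batches, with $h\le H$, and write $B_{\le r}=B_1\cup\dots\cup B_r$. Let $W\subseteq B_{\le h}$ be a set of \emph{active} players, and put $W_r=W\cap B_{\le r}$. Each active player $i$ has an \emph{oracle} which, given a profile $y$, returns an action $a$ with $\ell_i(a,y)\le\gamma$.

A \emph{system of order $r$} is a list of \emph{entries} $(q,p)$, with repetitions allowed. Here $q\in\{1,\dots,r\}$ is the \emph{level} of the entry, and $p$ assigns an action to every player of $B_{\le r}$. We require:
\begin{itemize}
\item[(S1)] for each $q\le r$ there are exactly $2^{r-q+1}$ entries of level $q$;
\item[(S2)] for each entry $(q,p)$ and each $l\le r$, some entry $(l,p')$ agrees with $p$ on $B_l$.
\end{itemize}
The system of order $0$ is empty. An entry $(q,p)$ is meant to certify that the actions which $p$ gives to $B_q$ are good replies to $p$.

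For an assignment $p$ and a profile $y$, let $p\circ y$ be the profile that follows $p$ where $p$ is defined and follows $y$ elsewhere. For a system $S$ of order $r$ and a player $i\in B_q$ with $q\le r$, define
\[
\cost_i(S,y)=\sum_{p\,:\,(q,p)\in S}\ell_i(p_i,\,p\circ y).
\]

The procedure $\Build(r)$ takes one profile $y^i$ for each $i\in W_r$, called her \emph{belief}, and returns a system of order $r$. Different players may hold different beliefs. $\Build(0)$ returns the empty system. For $r\ge1$, let $T=\lceil16\cdot4^H\gamma^{-2}\log_2 n\rceil$, except that $T=1$ when $r=1$. For $t=1,\dots,T$ do the following.
\begin{enumerate}
\item Each $i\in W_{r-1}$ forms a belief $y^{i,t}$. If $\Gamma(i)\cap B_r=\emptyset$, it is $y^i$. Otherwise $\Gamma(i)\cap B_r=\{j\}$, and she replaces coordinate $j$ of $y^i$ by the distribution $w^t$ of her own copy of Lemma~\ref{lem:mw}. This copy runs on $A_j$ with $G=2^H$, $\eta=\gamma/2$ and the gains of step 4.
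\item Call $\Build(r-1)$ with the beliefs $y^{i,t}$, and let $S^t$ be the result. Let $e^t$ be the assignment in its first entry, or the empty assignment if $r=1$.
\item Each active $j\in B_r$ calls her oracle on $e^t\circ y^j$. The other players of $B_r$ take their default actions. This gives an assignment $c^t$ to $B_r$.
\item For $i\in W_{r-1}$ and an assignment $c$ to $B_r$, let $g_i^t(c)$ be $\cost_i(S^t,c\circ y^i)$ rounded up to a multiple of $\gamma/2$. This lies in $[0,2^H]$ and depends on $c$ only through the player $j$ of step 1, if there is one. It is the gain of player $i$ in round $t$.
\end{enumerate}
Then choose a pair $(s,t)$, possibly with $s=t$, that minimizes
\[
F(s,t)=\sum_{i\in W_{r-1}}\big(g_i^t(c^s)+g_i^s(c^t)\big).
\]
Return the list consisting of the entries of $S^t$ extended by $c^s$, the entries of $S^s$ extended by $c^t$, and the two entries $(r,(e^t,c^t))$ and $(r,(e^s,c^s))$.

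\begin{lemma}\label{lem:build}
$\Build(r)$ returns a system $S$ of order $r$ with
\[
\sum_{i\in W_r}\cost_i(S,y^i)\ \le\ K_r:=4(2^r-1)\gamma N .
\]
\end{lemma}
\begin{proof}
We use induction on $r$, the case $r=0$ being trivial. The number of entries at each level below $r$ doubles, and there are two entries of level $r$. This gives (S1). For $l<r$, property (S2) is inherited from $S^s$ and $S^t$, because $e^s$ and $e^t$ come from entries of those systems. For $l=r$ it holds because every entry agrees on $B_r$ with $c^s$ or $c^t$.

Let $i\in W_{r-1}$. Her cost is linear in each coordinate of her belief. Rounding adds at most $\gamma/2$, and the regret in Lemma~\ref{lem:mw} is at most $\gamma/2$. Hence, for every assignment $c$ to $B_r$,
\[
\frac1T\sum_t g_i^t(c)\ \le\ \frac1T\sum_t\cost_i(S^t,y^{i,t})+\gamma .
\]
When $\Gamma(i)\cap B_r=\emptyset$ this follows from the rounding alone. Sum over $i$ and apply the induction hypothesis to each $S^t$. We get
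\[
\frac1T\sum_t\sum_{i\in W_{r-1}}g_i^t(c)\ \le\ K_{r-1}+\gamma N .
\]
This holds for every $c$, so it holds for each of $c^1,\dots,c^T$. The average of $F$ over all $T^2$ pairs is therefore at most $2K_{r-1}+2\gamma N$, and so is its minimum.

In the returned system, the players of $W_{r-1}$ have total cost at most $F(s,t)$. An active $j\in B_r$ has $\Gamma(j)\cap B_r=\emptyset$, so by step 3 each of her two entries has loss at most $\gamma$. The total is at most $2K_{r-1}+4\gamma N=K_r$. \qed
\end{proof}

A \emph{run} is a call to $\Build(h)$ in which every belief is the default profile. It produces a system $S$, from which we define a profile $b$, the \emph{background}. For $v\in B_q$, let $b_v$ be the distribution of $p_v$ when $(q,p)$ is a uniformly random entry of level $q$. All other players take their default actions. Put
\[
\theta=2^{-1-H(H+1)/2},
\]
and call an active player $i$ \emph{defective} if $u_i(a,b)<\theta$ for some $a$ in the support of $b_i$.

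\begin{lemma}\label{lem:background}
Every run has the following properties.
\begin{itemize}
\item[(a)] Fewer than $2^{H+3}\gamma N$ active players are defective.
\item[(b)] Whenever a player of $B_r$ calls her oracle, each $i\in W_{r-1}$ appears in the queried profile with a pure action that $i$'s oracle returned during the run. For $i\in W$, every action in the support of $b_i$ was also returned by her oracle during the run.
\end{itemize}
\end{lemma}
\begin{proof}
Let $y^0$ be the default profile. By Lemma~\ref{lem:build}, fewer than $2^{H+3}\gamma N$ active players have $\cost_i(S,y^0)>\frac12$. Let $i\in B_q$ be any other active player, and let $a$ be in the support of $b_i$. Then $a=p_i$ for an entry $(q,p)$, and $u_i(a,p\circ y^0)\ge\frac12$. The set $\Gamma(i)$ contains at most one player $v$ from each $B_l$, and $b_v(p_v)\ge2^{-(h-l+1)}$ by (S1) and (S2). So under $b$ the players of $\Gamma(i)$ all follow $p\circ y^0$ with probability at least $2^{-h(h+1)/2}$. Thus $u_i(a,b)\ge\theta$, which proves (a).

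Part (b) holds because all entries are assembled from the assignments made in step 3. \qed
\end{proof}

\noindent{\tt The Search.}\\
In a real game the oracles can fail. A failure exhibits a profile against which every action of some player has a noticeable loss, so it puts her in case (A). But adding that profile to the output also adds actions for the other players, and those actions need a justification. We arrange for one in advance, by making every reply good against the backgrounds built so far.

Put $\sigma=\gamma H^{-d}$, and fix two tolerances $\rho,\tau\ge0$. The recursive procedure $\Search(h)$ has batches $B_1,\dots,B_h$. It also has access to the backgrounds $b^0,\dots,b^{h-1}$ and the sets $P_0,\dots,P_{h-1}$ of its ancestors. Its active players are those in $\bigcup_{r\le h}(B_r\setminus P_{r-1})$. We start with $\Search(0)$.
\begin{enumerate}
\item Perform a run, with the oracles described below, and let $b^h$ be its background. For $h=0$ this is the default profile. Set $P_h=\emptyset$.
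\item While $U=V\setminus(B_{\le h}\cup P_h)$ has more than $\rho$ players, choose a non-empty batch $B_{h+1}\subseteq U$ and call $\Search(h+1)$.
\item Each $j\in P_h$ now has a stored profile $z^j$, defined below. For each player $v$, let $x_v$ be the average of $b^h_v$ and of the strategies $z^j_v$ with $j\in P_h$ and $v\in\Gamma(j)$. Output $x$ and halt the whole algorithm.
\end{enumerate}

In a call of depth $h$, the oracle of an active player $i\in B_r$ treats a query $y$ as follows. Let $z$ be the coordinatewise average of
\[
y,\ b^r,\ b^{r+1},\ \dots,\ b^{h-1},
\]
so that $z=y$ when $r=h$. If some action $a$ has $\ell_i(a,z)\le\sigma$, the oracle returns the first such action. Provided $h\le H$, at most $H$ profiles were averaged, so~\eqref{eq:mix} gives
\begin{equation}\label{eq:oracle}
\ell_i(a,y)\le\gamma\qquad\text{and}\qquad u_i(a,b^s)\ge1-\gamma\ge\tfrac12\quad\text{for } r\le s<h .
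\end{equation}
In particular, this is an oracle in the sense required by $\Build$.

If there is no such action, we say that $i$ is \emph{blocked}. She joins $P_{r-1}$, and a sparse version $z^i$ of $z$ is stored with the ancestor of depth $r-1$. If now $|B_r\cap P_{r-1}|>\tau$, all calls of depth at least $r$ are aborted and that ancestor resumes its loop. Otherwise the current run starts again, with $i$ no longer active.

The sparse version comes from the next lemma, a standard sparsification in the spirit of~\cite{Alt94,LY94}. From here on, $d$, $H$ and $\gamma$ are constants.

\begin{lemma}\label{lem:sparse}
Suppose that $\ell_i(a,z)\ge\sigma$ for all $a\in A_i$. In deterministic polynomial time, player $i$ can find strategies $z^i_v$, for $v\in\Gamma(i)$, with $\ell_i(a,z^i)\ge\sigma/2$ for all $a\in A_i$. Each $z^i_v$ is uniform on a multiset of $O(\log n)$ actions from the support of $z_v$.
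\end{lemma}
\begin{proof}
Replace the coordinates $v\in\Gamma(i)$ one at a time. Let $z'$ be the current profile and $M=\max_a u_i(a,z')$. Run Lemma~\ref{lem:mw} on $A_i$ with $G=1$ and $\eta=\sigma/2d$. In round $t$, choose an action $c^t$ in the support of $z_v$ that minimizes the payoff of $w^t$ when $v$ plays $c^t$ and the others follow $z'$. Let $g^t$ be player $i$'s payoff vector against that profile. By averaging, $\langle w^t,g^t\rangle\le M$. So replacing $z_v$ by the uniform distribution on the $c^t$ raises her best-response payoff by at most $\sigma/2d$. \qed
\end{proof}

A call of $\Search$ ends only by halting the algorithm or by being aborted, and $\Search(0)$ is never aborted. Each time a call resumes its loop, its set $P_h$ has gained more than $\tau$ players. Each restart of a run makes one more player inactive. Hence the algorithm halts.

\begin{lemma}\label{lem:search}
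Suppose the game has in-degree at most $d$ and out-degree at most $D$, and the recursion never goes deeper than $H$. Let $\delta=(D+1)^{-d}\min\{\theta,\sigma/2\}$. Then fewer than $\rho+H\tau+2^{H+3}\gamma N$ players fail to be $(1-\delta)$-well-supported at the output $x$.
\end{lemma}
\begin{proof}
Let $x$ be output by a call of depth $h$. We set aside three groups of players: the at most $\rho$ players of $U$, the at most $h\tau$ inactive players of $B_{\le h}$, and the players who were defective in the run that gave $b^h$. By Lemma~\ref{lem:background}(a), their total number is below the stated bound. We show that every other player is in case (A) or case (B). Note that each $x_v$ is an average of at most $D+1$ strategies.

Let $j\in P_h$. Then $x_v\ge z^j_v/(D+1)$ for every $v\in\Gamma(j)$. By~\eqref{eq:mix} and Lemma~\ref{lem:sparse}, every action of $j$ has loss at least $\delta$ against $x$. This is case (A).

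Every remaining player $i$ lies in some $B_r$ with $r\le h$, is still active, and is not defective. The sets $P_0,\dots,P_{h-1}$ only grow while the present call is alive. So $i$ was active in the run that gave $b^h$, and in every descendant of the present call. We claim that
\begin{equation}\label{eq:valid}
u_i(a,b^h)\ge\theta\qquad\text{for every $a$ in the support of $x_i$.}
\end{equation}

If $a$ is in the support of $b^h_i$, this holds because $i$ is not defective. Otherwise $a$ is in the support of $z^j_i$ for some $j\in P_h$. Player $j$ was blocked in a descendant call of some depth $h'>h$, at a time when she belonged to $B_{h+1}$. The profile that blocked her was the average of her query $y$ and the backgrounds $b^{h+1},\dots,b^{h'-1}$ of that time. So $a$ is in the support of coordinate $i$ of one of these profiles. By Lemma~\ref{lem:background}(b), $a$ was returned by $i$'s oracle in a descendant call, whose depth exceeds $h$. As $r\le h$, we may take $s=h$ in~\eqref{eq:oracle} for that call. This gives $u_i(a,b^h)\ge\frac12$ and proves~\eqref{eq:valid}.

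Finally, $x_v\ge b^h_v/(D+1)$ for every $v$. So~\eqref{eq:mix} and~\eqref{eq:valid} put $i$ in case (B). \qed
\end{proof}

It remains to choose the parameters. All the arithmetic is on rationals of polynomial length. Indeed, the gains in $\Build$ are bounded multiples of $\gamma/2$, and each use of Lemma~\ref{lem:mw} lasts $O(\log n)$ rounds. A run makes $O(\log^H n)$ calls to $\Build$, so it takes polynomial time.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:main}.}
Take $N=H=k$, $d=D=k-1$, $\rho=\tau=0$ and $\gamma=2^{-k-3}/k$. Let each batch be the first player of $U$. The depth is at most $k$, and the bound of Lemma~\ref{lem:search} equals $1$. So every player is $(1-\delta)$-well-supported, where
\[
\delta=k^{-(k-1)}\min\big\{2^{-1-k(k+1)/2},\ k^{-k}2^{-k-4}\big\}\ \ge\ \delta_k .
\]
Each call has at most $k$ children, and no run is restarted since $\tau=0$. So the number of runs depends only on $k$, and the running time is polynomial.

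Now consider the communication. The beliefs of player $i$ are used only in her own costs and her own oracle calls, so she keeps them private. She announces three things: the actions her oracle returns, the $T^2$ numbers $g_i^t(c^s)$ at the end of each call to $\Build(r)$ with $i\in W_{r-1}$, and the profile $z^i$ if she is blocked. These messages determine all the systems, the backgrounds, the flow of control and the output.

In a run with $h\le k$ batches, $\Build(r)$ is called $O(\log^{h-r}n)$ times for each $r\ge1$. Apart from its recursive calls, $\Build(1)$ uses $O(\log n)$ bits. For $r\ge2$, $\Build(r)$ announces $O(\log n)$ actions and $O(\log^2 n)$ numbers of constant length, so it uses $O(\log^2 n)$ bits. A profile $z^i$ also takes $O(\log^2 n)$ bits. The total is $O(\log^k n)$. \qed

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:graph}.}
Let $D=\lceil4d/\alpha\rceil$. At most $\alpha N/4$ players lie in more than $D$ of the sets $\Gamma(i)$. Fix these players to their default actions and delete them. The remaining game has out-degree at most $D$.

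Join two players if they lie in a common set $\Gamma(i)\cup\{i\}$. This graph has maximum degree at most $d(D+1)$, so we can colour it greedily with $\chi=d(D+1)+1$ colours. Every subset of a colour class is a batch. Take
\[
H=\lceil4\chi/\alpha\rceil,\qquad \rho=\alpha N/4,\qquad \tau=\alpha N/(4H),\qquad \gamma=\alpha\,2^{-H-5}.
\]
Let each batch be the largest intersection of $U$ with a colour class. It has more than $\alpha N/(4\chi)$ players. The batches of a call are disjoint, so the depth is at most $H$.

By Lemma~\ref{lem:search}, fewer than $3\alpha N/4$ of the remaining players fail to be $(1-\delta)$-well-supported. With the deleted players, this is fewer than $\alpha N$. Since $H=O(d^2/\alpha^2)$, we have $\delta=2^{-O(H^2)}=2^{-O((d/\alpha)^4)}$.

Each call has at most $N/\tau+1=4H/\alpha+1$ children, so the number of calls is bounded by a constant. Each call performs at most $N+1$ runs. The running time is therefore polynomial. \qed

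\medskip
We remark that the backgrounds have supports of constant size. Only the profiles $z^j$ have logarithmic supports, and by~\cite{AHL15} some part of the output must be allowed to grow with $n$.

\section{A Lower Bound on the Approximation Guarantee}\label{sec:lower}

We use two results on $n\times n$ bimatrix games. There is a constant $\eta>0$ such that finding an $\eta$-Nash equilibrium
\begin{itemize}
\item[(i)] requires $n^{2-o(1)}$ bits of randomized communication~\cite{GR18};
\item[(ii)] requires time $n^{\log^{1-o(1)}n}$ under the exponential time hypothesis (ETH) for PPAD~\cite{Rub16}.
\end{itemize}
The hypothesis says that \textsc{End-of-Line} instances of size $s$ need time $2^{\widetilde\Omega(s)}$. We may take $\eta$ rational and at most $1$.

\begin{theorem}\label{thm:lower}
There are constants $c,\alpha_0>0$ such that the following holds for every fixed $k\ge2$. Consider the task of finding, in a $k$-player game, a profile at which at most $\alpha_0k$ players fail to be $(1-2^{-ck})$-well-supported. This task requires $n^{2-o(1)}$ bits of randomized communication. Under ETH for PPAD, it requires time $n^{\log^{1-o(1)}n}$.
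\end{theorem}

The reduction replaces each player by a population and rewards a member for beating her population's average. Replication was used in~\cite{CCT17}, and comparison with an empirical population drives the amplification of~\cite{DLWZ26}. For well-supported equilibria one comparison is enough, and its error is exponentially small.

\medskip
\noindent{\tt The Construction.}\\
Let $(R,C)$ be a bimatrix game and let $m\ge8/\eta$. Form a win-lose game with $m$ \emph{row copies}, who choose rows $r_1,\dots,r_m$, and $m$ \emph{column copies}, who choose columns $c_1,\dots,c_m$. Row copy $i$ wins if
\[
Z_i:=\frac1m\sum_{j}\Big(R(r_i,c_j)-\frac1m\sum_{l}R(r_l,c_j)\Big)\ \ge\ \frac{5\eta}{8}.
\]
Column copies are treated symmetrically, using $C$. Given a profile, let $\bar x$ be the average strategy of the row copies and $\bar y$ that of the column copies.

\begin{lemma}\label{lem:reduce}
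Let $\eps<1-2e^{-\eta^2m/40}$. If fewer than $\eta m/5$ copies fail to be $\eps$-well-supported, then $(\bar x,\bar y)$ is an $\eta$-Nash equilibrium of $(R,C)$.
\end{lemma}
\begin{proof}
Put $f(r)=R(r,\bar y)$ and $\bar f=R(\bar x,\bar y)$. By symmetry, suppose for a contradiction that $f(r^*)>\bar f+\eta$ for some row $r^*$.

Fix a row copy $i$, let her play a row $r$, and let the other copies follow the profile. The mean of $Z_i$ is within $1/m\le\eta/8$ of $f(r)-\bar f$. Changing one $c_j$ moves $Z_i$ by at most $2/m$, and changing one $r_l$ with $l\ne i$ moves it by at most $1/m$. The squares of these bounds sum to at most $5/m$. By the bounded differences inequality~\cite{McD89}, a deviation of $\eta/4$ from the mean in a given direction has probability at most
\[
\exp\big(-2(\eta/4)^2m/5\big)=e^{-\eta^2m/40}=:\pi .
\]
Call $r$ \emph{poor} if $f(r)\le\bar f+\eta/4$. For a poor row the mean of $Z_i$ is at most $3\eta/8$, so it wins with probability at most $\pi$. For $r^*$ the mean is at least $7\eta/8$, so it wins with probability at least $1-\pi$. Hence a row copy with a poor row in her support is not $\eps$-well-supported.

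Let $\mu$ be the weight that $\bar x$ puts on poor rows. Then $\bar f\ge(1-\mu)(\bar f+\eta/4)$, so $\mu\ge\eta/(4\bar f+\eta)\ge\eta/5$. Thus at least $\eta m/5$ row copies use a poor row, a contradiction. \qed
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:lower}.}
Choose $k_0$ so that, for all $k\ge k_0$, the integer $m=\lfloor k/2\rfloor\ge k/3$ satisfies $m\ge8/\eta$ and $2e^{-\eta^2m/40}<e^{-\eta^2k/240}$. Let
\[
c=\min\{\eta^2/240,\ \eta/k_0\},\qquad \alpha_0=\min\{\eta/16,\ 1/k_0\}.
\]

If $k\ge k_0$, use the construction above, adding a player with a single action when $k$ is odd. We have $1-2^{-ck}<1-2e^{-\eta^2m/40}$ and $\alpha_0k<\eta m/5$, so Lemma~\ref{lem:reduce} applies. If $k<k_0$, add $k-2$ players with a single action to the bimatrix game itself. Then $\alpha_0k<1$ and $1-2^{-ck}\le ck\le\eta$.

In both cases, a solution of the task yields an $\eta$-Nash equilibrium of $(R,C)$. The new game has polynomial size, so (ii) gives the time bound. Each player's payoff depends only on $R$ or only on $C$, so two parties can simulate any protocol for it. Then (i) gives the communication bound. \qed

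\medskip
A $k$-player game has in-degree $k-1$. So, under ETH for PPAD, the margin $\delta$ in Theorem~\ref{thm:graph} must be exponentially small in $d$ whenever $\alpha\le\alpha_0$.

\section{Conclusion}

For every fixed number of players, a well-supported equilibrium with a constant guarantee below $1$ can be found with polylogarithmic communication. The best possible margin is $\exp(-k^{\Theta(1)})$. We have not determined the power of $k$, which lies between $1$ and $2$. We have also made no attempt to optimize the constants. For two players our guarantee is far weaker than that of~\cite{DFM23}, and the exact two-player threshold remains open.

The other question we leave is whether the exceptional players in Theorem~\ref{thm:graph} can be removed when both the in-degree and the out-degree are bounded. They arise for two reasons. The exchange argument picks one pair of rounds for the whole graph, and that pair may be bad for a few players. The search must also stop at constant depth, while a few players may still be unaccounted for. Removing both losses would extend the algorithm of~\cite{DFHM23}, with a weaker constant, from two actions to arbitrarily many on graphs of bounded degree.

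\end{document}
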